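\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate,microtype}
\usepackage[top=2.7cm,bottom=2.7cm,left=2cm,right=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[Prop]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title{Prime ideals of power sums by a comparison of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\normalsize
Let $p_j$ be the power sum of degree $j$ in four variables over $\C$.
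Kumar proved that $(p_d,p_{sd})$ is a prime ideal for every even $s$, unless $s=4$ and $d$ is even, in which case it has two minimal primes.
We give a short proof that needs neither Kummer theory nor the geometry of the curve $p_1=p_s=0$.
The singular scheme lies on a surface of degree $2d$, and for $s\geq6$ the theorem comes down to the inequality $4d<sd$.
We also recover the other main results of Kumar's paper.
The same method decides, in four variables, which pairs of power sums generate a prime ideal and which triples form a regular sequence.
\end{abstract}

\maketitle

\section*{Introduction}

Write $p_a=x_1^a+\cdots+x_n^a$ for the power sum of degree $a$ in $S=\C[x_1,\ldots,x_n]$.
Given some power sums, one would like to read off from their degrees whether they form a regular sequence, and whether they generate a prime ideal.

The first problem was raised by Conca, Krattenthaler and Watanabe \cite{CKW}, and Kumar and Martino \cite{KM} approached it through the second.
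By a theorem of Conca, Singh and Soundararajan \cite[Theorem~2.3]{CSS}, two power sums always generate a prime ideal when $n\geq5$.
For $n=4$ these authors found the pairs for which $S/(p_a,p_b)$ is a normal domain, and they made two conjectures about domains that are not normal \cite[Theorem~3.1 and Remark~3.3]{CSS}.
Kumar \cite{K} decided primality in four variables when $a$ divides $b$.
The purpose of this paper is to give a simpler proof of that theorem.

\subsection*{Main results}
Theorems~\ref{thm:A} and~\ref{thm:B} are due to Kumar, and carry the same letters in \cite{K}.
The second is our main concern. The first is easier, and is included for completeness.

\begin{mainthm}[Kumar]\label{thm:A}
Fix integers $d\geq1$ and $1\leq m\leq n-2$.
\begin{enumerate}[\rm(a)]
\item The quotient $S/(p_{sd},p_{(s+1)d},\ldots,p_{(s+m-1)d})$ is a normal domain for all $s\geq1$.
\item For a positive integer $c\notin\{d,2d,\ldots,md\}$, the sequence $p_d,p_{2d},\ldots,p_{md},p_c$ fails to be regular exactly when $c/d$ is an integer outside the semigroup generated by $m+1,\ldots,n$.
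\end{enumerate}
\end{mainthm}

For the rest of the Introduction we take $n=4$.

\begin{mainthm}[Kumar]\label{thm:B}
Fix integers $d\geq1$ and $s\geq2$, and put $E=\sum_{i<j}x_i^dx_j^d$.
\begin{enumerate}[\rm(a)]
\item The ideal $(p_d,p_{sd})$ fails to be prime exactly when $s$ is odd, or $s=4$ and $d$ is even.
\item For even $d$, put $G=(x_1x_2x_3x_4)^{d/2}$ and $Q_\pm=(p_d,E\pm\sqrt2\,G)$.
Then $(p_d,p_{4d})$ has exactly two minimal primes, $Q_+$ and $Q_-$, and is their intersection.
\item There are $3d^2$ distinct prime ideals, each generated by two linear forms, whose intersection is $(p_d,p_{3d})$.
Intersecting them further with the prime ideal $(p_d,p_{2d})$ gives $(p_d,p_{5d})$.
\end{enumerate}
\end{mainthm}

The difficult case is $d\geq2$ and $s\equiv4\pmod6$, where the quotient ring is not normal.
The proof in \cite{K}, the only earlier one that we know, counts the minimal primes by Kummer theory over the function field of the curve $p_1=p_s=0$.
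It needs the normality theorem of \cite{CSS}, the multiplicities of the roots of $1+X^s+(1+X)^s$, the divisors of the coordinate functions, and the fact that a smooth plane quartic is not hyperelliptic.

Our proof, in Section~\ref{sec:main}, uses none of these.
The form $E$ vanishes on the singular scheme of the curve $p_d=p_{sd}=0$.
If this curve splits into two parts, it follows that $E$ is a sum of two forms of degree $2d$, one vanishing on each part.
Their product lies in $(p_d,p_{sd})$ and has degree $4d$, so for $s>4$ it is a multiple of $p_d$.
Then $E$ vanishes on one of the parts, which is easily excluded.
The case $s=4$ is settled by computing one $2\times2$ minor.
Only textbook commutative algebra is quoted.

The argument makes little use of the assumption that one degree divides the other.
In Section~\ref{sec:general}, which is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}, we remove that assumption.
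Let $\nu_2$ denote the $2$-adic valuation.

\begin{mainthm}\label{thm:C}
For $1\leq a<b$, the ideal $(p_a,p_b)$ is prime if and only if $\nu_2(a)\ne\nu_2(b)$ and $(a,b)$ is not of the form $(2k,5k)$ or $(2k,8k)$ with an integer $k$.
\end{mainthm}

The three obstructions were found in \cite[Remark~3.3]{CSS}.
Theorem~\ref{thm:C} implies both conjectures of that remark; see Corollary~\ref{cor:css}.
The conjecture for $a=3$ is \cite[Corollary~C]{K}, while for $a=2$ the degrees $b=6k+5$ were left open in \cite{K}.

\begin{mainthm}\label{thm:D}
For $1\leq a<b<c$, the sequence $p_a,p_b,p_c$ is regular if and only if $\nu_2(a),\nu_2(b),\nu_2(c)$ are not all equal and $(a,b,c)$ is not of the form $(d,2d,5d)$.
\end{mainthm}

This answers the question at the end of \cite{K}.
It contains \cite[Theorem~D]{K}, which covers the triples in which two degrees have ratio $2$, $3$, $4$ or $5$, and the triples $\{d,sd,c\}$ in which $s$ is even and $c$ is not an odd multiple of $d$.

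\section{Preliminaries}\label{sec:prelim}

This section contains the notation and the standard facts that we need.

\subsection*{Notation and Newton's identities}
A \emph{form} is a homogeneous polynomial of positive degree.
We write $e_k$ for the elementary symmetric polynomials, $\m=(x_1,\ldots,x_n)$, and $\omega$ for a primitive cube root of unity.
Zero sets $V(I)$ are taken in $\C^n$, and $S_w$ is the local ring at a point $w\in\C^n$.
Forms $f_1,\ldots,f_m$ are a regular sequence exactly when their zero set has dimension $n-m$.
In that case $S/(f_1,\ldots,f_m)$ is Cohen--Macaulay, and all components of the zero set have dimension $n-m$.

Once $d$ is fixed, we put $y_i=x_i^d$ and $\pi(w)=(w_1^d,\ldots,w_n^d)$, so that $p_{kd}=p_k\circ\pi$.
The map $\pi\colon\C^n\to\C^n$ is finite and surjective.
Hence a closed set and its inverse image have the same dimension.

For $n=4$, Newton's identities give the following congruences modulo $p_1$:
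\begin{equation}\label{eq:newton}
\begin{aligned}
p_2&\equiv-2e_2,&\qquad p_3&\equiv3e_3\equiv-3(x_1+x_2)(x_1+x_3)(x_2+x_3),\\
p_4&\equiv2(e_2^2-2e_4),& p_5&\equiv\tfrac56\,p_2p_3.
\end{aligned}
\end{equation}

\subsection*{The Jacobian criterion}
For forms $f_1,\ldots,f_m$, let $J(f_1,\ldots,f_m)$ be the ideal generated by the $f_i$ together with the $m\times m$ minors of $(\partial f_i/\partial x_j)$.

\begin{Prop}[{\cite[Theorem~18.15]{DE}}]\label{prop:jac}
Put $I=(f_1,\ldots,f_m)$ and $J=J(f_1,\ldots,f_m)$.
\begin{enumerate}[\rm(a)]
\item If $\dim V(J)\leq n-m-1$, then $f_1,\ldots,f_m$ is a regular sequence and $I$ is radical.
\item If $\dim V(J)\leq n-m-2$, then $S/I$ is a normal domain.
\end{enumerate}
\end{Prop}

Here $V(J)$ may be empty.
The sequence is regular because each component of $V(I)$ has dimension at least $n-m$, and so contains a point where the Jacobian matrix has rank $m$.
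In (b) the cited theorem gives a product of normal domains, and there is one factor since $S/I$ is graded with $\C$ in degree zero.

For $n=4$ and $a<b$, the minors for $p_a,p_b$ are, up to nonzero constants,
\begin{equation}\label{eq:minors}
(x_ix_j)^{a-1}\bigl(x_i^{b-a}-x_j^{b-a}\bigr).
\end{equation}
At a common zero, the ratio of any two nonzero coordinates is a $(b-a)$th root of unity, so the common zeros lie on finitely many lines.
Thus \emph{$(p_a,p_b)$ is a radical ideal of height two}, as is known from \cite[Theorem~2.3]{CSS}.
It is therefore prime exactly when its zero set is irreducible.

\section{Degrees in arithmetic progression}\label{sec:progression}

In this section we prove Theorem~\ref{thm:A}; nothing from it is used in Section~\ref{sec:main}.
For (a), the Vandermonde argument of \cite[Theorem~2.6]{CSS} works directly for every $d$.
For (b) we follow \cite{K}, but positivity replaces the calculation of coefficients.
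The next observation is also taken from \cite{K}.

\begin{remark}\label{rem:fibre}
If $d\nmid c$ and $z\ne0$, then $p_c$ does not vanish on the whole fibre $\pi^{-1}(z)$.
Indeed, take $w$ in the fibre and multiply a nonzero coordinate $w_i$ by a primitive $d$th root of unity $\zeta$.
The point stays in the fibre, and $p_c$ changes by $(\zeta^c-1)w_i^c\ne0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Let $w\ne0$ be a common zero of the $m$ power sums.
Let $z_1,\ldots,z_k$ be the distinct nonzero values among the $w_j^d$, with multiplicities $n_1,\ldots,n_k$.
Then $\sum_j(n_jz_j^s)z_j^i=0$ for $0\leq i<m$.
Vandermonde matrices with distinct nodes are invertible, so $k>m$.
The Jacobian matrix at $w$ has entries $(s+i)d\,w_j^{sd-1}(w_j^d)^i$.
Any $m$ of its columns with distinct nonzero values $w_j^d$ form a Vandermonde matrix, up to scaling rows and columns.
So it has rank $m$, and Proposition~\ref{prop:jac} applies.

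(b) By (a), the sequence is regular exactly when $p_c$ is not identically zero on the irreducible set $W=V(p_d,\ldots,p_{md})$.
If $d\nmid c$, this holds by Remark~\ref{rem:fibre}, since $W\ne\{0\}$ is a union of fibres of $\pi$.
For $w\in\C^n$ write $\prod_i(1-w_i^dX)=1-\sum_{j=1}^n\lambda_jX^j$; every $(\lambda_1,\ldots,\lambda_n)\in\C^n$ occurs.
Taking logarithms gives
\[
\sum_{q\geq1}\frac{p_{qd}(w)}{q}X^q=\sum_{k\geq1}\frac1k\Bigl(\sum_{j=1}^n\lambda_jX^j\Bigr)^k.
\]
So $w\in W$ means $\lambda_1=\cdots=\lambda_m=0$.
For such $w$, the coefficient of $X^q$ is zero if $q$ is outside the semigroup generated by $m+1,\ldots,n$.
If $q$ is in this semigroup, the coefficient is positive for $\lambda_{m+1}=\cdots=\lambda_n=1$.
\end{proof}

\section{The ideals \texorpdfstring{$(p_d,p_{sd})$}{(p-d, p-sd)} in four variables}\label{sec:main}

From now on $n=4$.
We prove a bound for the minimal primes of two forms, check its hypothesis for power sums, and deduce Theorem~\ref{thm:B}.

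\subsection*{A comparison of degrees}
The first two steps of the next proof are classical in substance.
Step~1 is an easy case of the fact that the Jacobian ideal lies in the conductor; see \cite{LS}.
Step~2 is the depth argument behind Hartshorne's connectedness theorem \cite{H}, in the spirit of Max Noether's $AF+BG$ theorem.
For related work on conductors of projective curves, see \cite{EU}.

\begin{Prop}\label{prop:degree}
Let $f,h$ be a regular sequence of forms such that $I=(f,h)$ is radical and the gradient $\nabla f$ has no zero outside the origin.
Let $F$ be a form with
\[
2\deg F<\deg h\qquad\text{and}\qquad F\in J(f,h)S_w\quad\text{for all }w\ne0.
\]
Then at most one minimal prime of $I$ does not contain $F$.
\end{Prop}

\begin{proof}
We may assume that $I$ is not prime.
Let $\p$ be a minimal prime with $F\notin\p$, and let $\q$ be the intersection of the others, so that $I=\p\cap\q$.
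We show that $F\in\q$.

\emph{Step 1. We have $F\in(\p+\q)S_w$ for all $w\ne0$.}
This is clear unless $w\in V(\p+\q)$.
In that case $S_w/(f)$ is a regular local ring, hence factorial.
In this ring the minimal primes of $I$ that vanish at $w$ have height one, so they are principal, and their intersection $(h)$ is their product.
Thus $h=uv+gf$ with $u\in\p S_w$, $v\in\q S_w$ and $g\in S_w$.
By the product rule, $\nabla h\equiv g\nabla f$ modulo $(u,v,f)$.
Hence $J(f,h)S_w\subseteq(u,v,f)\subseteq(\p+\q)S_w$.

\emph{Step 2. We have $F\in\p+\q$.}
By Step~1 and the Nullstellensatz, $\m^NF\subseteq\p+\q$ for some $N\geq1$.
As $S/I$ is Cohen--Macaulay of dimension two, $\m^N$ contains an $S/I$-regular sequence $\xi,\eta$.
Write $\xi F=u_1+v_1$ and $\eta F=u_2+v_2$ with $u_i\in\p$ and $v_i\in\q$. Then
\[
\eta u_1-\xi u_2=\xi v_2-\eta v_1\in\p\cap\q=I,
\]
so $u_1\equiv\xi U\pmod I$ for some $U\in S$.
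Now $\xi U\in\p$ and $\xi(F-U)\in\q$.
Since $\xi$ lies in no minimal prime of $I$, we get $U\in\p$ and $F-U\in\q$.

\emph{Step 3. Degrees.}
The ideals $\p$ and $\q$ are homogeneous, so we may take $U$ homogeneous of degree $\deg F$.
The product $U(F-U)$ lies in $(f,h)$ and has degree less than $\deg h$.
It is therefore a multiple of $f$, which is a prime element by Proposition~\ref{prop:jac}(b).
If $f$ divided $F-U$, then $F$ would lie in $\p$.
So $f$ divides $U$, and $F\in\q$.
\end{proof}

\subsection*{The singular scheme}
Recall that $E=e_2(y_1,y_2,y_3,y_4)$ has degree $2d$.
Part~(a) of the next lemma, with its rhombus argument, comes from \cite[Theorem~3.1 and Lemma~3.2]{CSS}.
Part~(b) is the observation on which this paper rests.
Theorem~\ref{thm:B} needs only the case $r=1$.

\begin{lemma}\label{lem:sing}
Let $r<s$ be coprime positive integers such that $L=s-r$ is odd, and put $J=J(p_{rd},p_{sd})$.
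\begin{enumerate}[\rm(a)]
\item If $w\ne0$ lies in $V(J)$, then $3\mid L$, and $\pi(w)=(1,\omega,\omega^2,0)$ up to a scalar and a permutation.
\item We have $E\in JS_w$ for all $w\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\ne0$ lie in $V(J)$; at other points there is nothing to prove.
By symmetry, assume that its nonzero coordinates are $w_1,\ldots,w_k$.
We work in the local ring $S_w/JS_w$.
For $i\leq k$, the minors \eqref{eq:minors} give $\prod_{\zeta^L=1}(y_i-\zeta y_1)=y_i^L-y_1^L=0$.
Only one factor vanishes at $w$, and the others are units.
So $y_i=\zeta_iy_1$ in this ring, for a constant $\zeta_i$ with $\zeta_i^L=1$. Here $\zeta_1=1$.

The equation $p_{rd}(w)=0$ reads $\zeta_1^r+\cdots+\zeta_k^r=0$.
If two or four unit vectors in the plane have sum zero, then two of them are opposite; four such vectors form a rhombus, possibly degenerate.
This is impossible here, because $L$ is odd.
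So $k=3$ and $\{\zeta_2^r,\zeta_3^r\}=\{\omega,\omega^2\}$, whence $3\mid L$.
The $r$th power map is an automorphism of the group of $L$th roots of unity, so $\{\zeta_2,\zeta_3\}=\{\omega,\omega^2\}$ as well.
This proves (a).
Finally, in $S_w/JS_w$ we have
\[
E=(y_1y_2+y_1y_3+y_2y_3)+(y_1+y_2+y_3)y_4=(1+\omega+\omega^2)(y_1^2+y_1y_4)=0.\qedhere
\]
\end{proof}

\subsection*{The minimal primes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $I=(p_d,p_{sd})$ and $J=J(p_d,p_{sd})$. Recall that $I$ is radical of height two.

\emph{The case $s=2$.}
Here $V(J)\subseteq\{0\}$ by Lemma~\ref{lem:sing}(a), so $I$ is prime by Proposition~\ref{prop:jac}(b).

\emph{The case of even $s\geq6$.}
We have $2\deg E=4d<sd$.
By Lemma~\ref{lem:sing}(b) and Proposition~\ref{prop:degree}, it suffices to show that no minimal prime of $I$ contains $E$.
Such a prime would contain $p_{2d}=p_d^2-2E$.
So it is enough to prove that
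\begin{equation}\label{eq:conic}
\dim V(p_d,p_{2d},p_{sd})=1\qquad\text{for every integer }s\geq6.
\end{equation}
Using $\pi$, we may take $d=1$.
The surface $V(p_1,p_2)$ is irreducible by the previous case, so we need one point on it where $p_s\ne0$.
Take the point whose coordinates are the roots of $X^4-X-1$.
There $p_{k+4}=p_{k+1}+p_k$, and the values of $p_1,\ldots,p_9$ are $0,0,3,4,0,3,7,4,3$.
Hence $p_s>0$ there for all $s\geq6$.

\emph{The case $s=4$ with $d$ even.}
Put $F_\pm=E\pm\sqrt2\,G$.
By \eqref{eq:newton} we have $p_{4d}\equiv2F_+F_-\pmod{p_d}$, as in \cite[Remark~3.3(6)]{CSS} and \cite{K}.
So $V(I)=V(Q_+)\cup V(Q_-)$.
Suppose that $w\ne0$ is a zero of $J(p_d,F_\pm)$, for one of the signs.
By the product rule, $w\in V(J)$.
By Lemma~\ref{lem:sing}(a) and symmetry, we may assume that $w_4=0$ and that $w_1^d,w_2^d$ are distinct and nonzero.
Since $x_4$ divides $G$, the minor of $p_d,F_\pm$ with respect to $x_1,x_2$ has the same value at $w$ as that of $p_d,E$, namely
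\[
d^2(w_1w_2)^{d-1}(w_1^d-w_2^d)\ne0.
\]
This is a contradiction.
So $Q_+$ and $Q_-$ are primes of height two by Proposition~\ref{prop:jac}, and $I=Q_+\cap Q_-$.
If they were equal, $Q_+$ would contain $G$ and hence a variable; but its generators have degree at least two.

\emph{The case $s=4$ with $d$ odd.}
Squaring the coordinates maps $V(p_{2d},p_{8d})$ onto $V(I)$.
By the previous case, $V(p_{2d},p_{8d})$ has two components.
They are exchanged by $x_1\mapsto-x_1$, which changes the sign of $(x_1x_2x_3x_4)^d$.
So they have the same image, and $V(I)$ is irreducible.

\emph{The case of odd $s$.}
We argue as in \cite{K}.
For each of the three ways to split the indices into pairs $\{i,j\}$ and $\{k,\ell\}$, the set $y_i+y_j=y_k+y_\ell=0$ is the union of the $d^2$ planes
\begin{equation}\label{eq:planes}
x_j=\zeta x_i,\quad x_\ell=\zeta'x_k,\qquad\text{where }\zeta^d=(\zeta')^d=-1.
\end{equation}
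These $3d^2$ distinct planes lie in $V(I)$, so $I$ is not prime.
By \eqref{eq:newton}, applied to the $y_i$, their union is $V(p_d,p_{3d})$, and $V(p_d,p_{5d})=V(p_d,p_{2d})\cup V(p_d,p_{3d})$.
All these ideals are radical, so (c) follows.
\end{proof}

\section{Arbitrary degrees in four variables}\label{sec:general}

We now prove Theorems~\ref{thm:C} and~\ref{thm:D}.
The only further calculation is the expansion of $p_k$ at the point $P=[1:\omega:\omega^2:0]$ of $\mathbb P^3$.
Affine coordinates $u,v,t$ with origin $P$ are given by
\[
x_{\ell+1}=\omega^\ell(1+\omega^\ell u+\omega^{2\ell}v)\quad(\ell=0,1,2),\qquad x_4=t.
\]
The multinomial theorem gives
\begin{equation}\label{eq:expansion}
p_k=t^k+3\sum_{\substack{i,j\geq0,\ i+j\leq k\\ k+i+2j\equiv0\ (\mathrm{mod}\ 3)}}\frac{k!}{i!\,j!\,(k-i-j)!}\,u^iv^j.
\end{equation}
In particular $p_1=t+3v$ and $p_2=t^2+6u+3v^2$, so that $e_2=3(tv+v^2-u)$.

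\subsection*{Two power sums}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $a=rd$ and $b=sd$ with $d=\gcd(a,b)$.
If $\nu_2(a)=\nu_2(b)$, then $r$ and $s$ are odd, and $V(p_a,p_b)$ contains all the planes \eqref{eq:planes}.
If $(r,s)=(2,5)$, then $(p_a,p_b)\subsetneq(p_d,p_{2d})$ by \eqref{eq:newton}, and both ideals have height two.
In neither case is $(p_a,p_b)$ prime.
The case $r=1$, which includes the pairs $(2k,8k)$, is Theorem~\ref{thm:B}.

So let $s-r$ be odd, $r\geq2$ and $(r,s)\ne(2,5)$, and suppose that $(p_a,p_b)$ is not prime.
By Proposition~\ref{prop:jac}(b) and Lemma~\ref{lem:sing}(a) we have $3\mid s-r$.
Hence $s\geq5$, and by Lemma~\ref{lem:sing}(b) and Proposition~\ref{prop:degree} some minimal prime $\p$ contains $E$.
If $r=2$, then $\p$ contains $p_d^2=p_{2d}+2E$, which contradicts \eqref{eq:conic}.
Thus $r\geq3$.

A complete intersection curve in $\mathbb P^3$ is connected \cite{H}.
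So the component defined by $\p$ meets another component, necessarily at a singular point.
By Lemma~\ref{lem:sing}(a), after a permutation of the variables, its image under $\pi$ is a curve through $P$ on which $e_2=p_r=p_s=0$.
A branch of this curve at $P$ is given by power series $u,v,t$ in one variable, without constant terms and not all zero.
The equation $e_2=0$ says that $u=v(t+v)$.
So $t$ and $v$ are not both zero, and $v^{i+j}$ divides $u^iv^j$.
As $r$ and $s$ are coprime, there are two cases.

If $r\equiv s\equiv1\pmod3$, then \eqref{eq:expansion} gives $t^k+3kv\equiv0\pmod{v^2}$ for $k=r,s$.
So $t\ne0$ and $r\ord t=\ord v=s\ord t$, which is absurd.

If $r\equiv s\equiv2\pmod3$, then \eqref{eq:expansion} gives
\[
\frac{t^k}{3k}+tv+\frac{k+1}2\,v^2\equiv0\pmod{v^3}\qquad\text{for }k=r,s.
\]
Subtracting, we find that $t^r$ is a unit times $v^2$.
So $t$ and $v$ are nonzero, and $\ord t<\ord v$ because $r\geq3$.
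But then $tv$ has smaller order than $t^r$ and $v^2$, and the congruence for $k=r$ fails.
\end{proof}

The following statements were conjectured in \cite[Remark~3.3(4) and~(7)]{CSS}.

\begin{Cor}\label{cor:css}
For $b>2$, the ring $S/(p_2,p_b)$ is a non-normal domain exactly when $b=6k+5$ or $b=12k+8$ with $k\geq1$.
For $b>3$, the ring $S/(p_3,p_b)$ is a non-normal domain exactly when $b=18k+12$ with $k\geq0$.
\end{Cor}

\begin{proof}
Let $1<a<b$, $d=\gcd(a,b)$ and $L=(b-a)/d$.
If $L$ is even, then $S/(p_a,p_b)$ is not a domain.
If $L$ is prime to $6$, it is normal by Lemma~\ref{lem:sing}(a) and Proposition~\ref{prop:jac}(b).
If $3\mid L$, then $p_a$, $p_b$ and the minors \eqref{eq:minors} vanish on $\pi^{-1}(1,\omega,\omega^2,0)$.
The surface $V(p_a,p_b)$ is then singular along a line, so it is not normal.
By Theorem~\ref{thm:C}, the non-normal domains thus come from the pairs with $L\equiv3\pmod6$, other than $(2k,5k)$ and $(2k,8k)$.
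For $a=2$ and $a=3$ these are the listed pairs.
\end{proof}

\subsection*{Three power sums}
We first treat the ratio $4$.
The next lemma is \cite[Theorem~D(c)]{K}; the expansion \eqref{eq:expansion} replaces the generating function calculation used there.

\begin{lemma}\label{lem:four}
If $c\notin\{d,4d\}$, then $p_d,p_{4d},p_c$ is a regular sequence.
\end{lemma}

\begin{proof}
The forms $p_d$, $p_{4d}$, $E$ and $x_4$ vanish on the fibre $\pi^{-1}(1,\omega,\omega^2,0)$.
By Theorem~\ref{thm:B}, every component of $V(p_d,p_{4d})$ contains this fibre.
So Remark~\ref{rem:fibre} settles the case $d\nmid c$.

If $d\mid c$, we may use $\pi$ to assume that $d=1$, and we must show that $p_c$ is not in the prime ideal $(p_1,p_4)$.
Put $t=-3v$ in \eqref{eq:expansion}, so that $p_1=0$, and give $u$ and $v$ the weights $1$ and $2$.
For $k\geq2$, the part of $p_k$ of lowest weight is
\[
3,\qquad 3k\Bigl(v+\frac{k-1}2\,u^2\Bigr),\qquad 3ku
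\]
for $k\equiv0,1,2\pmod3$, respectively.
The part for $k=4$ divides no other one.
Hence $p_4$ does not divide $p_c$ in $\C[u,v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The first condition is necessary because of the planes \eqref{eq:planes} with $d=\gcd(a,b,c)$, and the second because of \eqref{eq:newton}.
Suppose now that the three valuations are not all equal and that the sequence is not regular.
We show that $(a,b,c)=(d,2d,5d)$ for some $d$.
By Lemma~\ref{lem:four}, no two of the degrees have ratio $4$.
Also, if two of the power sums generate a prime ideal, then it contains the third.

Neither $(p_a,p_c)$ nor $(p_b,p_c)$ contains both $p_a$ and $p_b$, since in degrees below $c$ each of them agrees with a principal ideal.
So neither is prime.
By Theorem~\ref{thm:C}, each of $a$ and $b$ has the same valuation as $c$ or equals $2c/5$.
They do not both have the valuation of $c$.
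Hence $c=5d$ and $\{a,b\}=\{2d,z\}$ for integers $d,z$ with $\nu_2(z)=\nu_2(d)$.
As $z\ne5d$, Theorem~\ref{thm:C} shows that $\p=(p_{2d},p_z)$ is prime.
It contains $p_{5d}$, so it is a minimal prime of $(p_{2d},p_{5d})$.

Since $p_d^2=p_{2d}+2E$, the only minimal prime of $(p_{2d},p_{5d})$ that contains $E$ is $(p_d,p_{2d})$.
By Lemma~\ref{lem:sing}(b) and Proposition~\ref{prop:degree}, there is at most one other.
By B\'ezout's theorem, the reduced curve $p_{2d}=p_{5d}=0$ has degree $10d^2$, so its components have degrees $2d^2$ and $8d^2$.
The curve defined by $\p$ has degree $2dz$.
Therefore $z=d$ or $z=4d$, and $\nu_2(z)=\nu_2(d)$ forces $z=d$.
\end{proof}

\end{document}
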